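\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bn}{\operatorname{bn}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{A query time lower bound for approximate distance oracles\\ in planar digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{distance oracle} of stretch $\alpha$ stores an edge-weighted graph and reports the
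distance between any two given vertices up to a factor of $\alpha$.
Le and Wulff-Nilsen [FOCS 2021] asked whether planar graphs have oracles with linear space and
constant query time, and constructed such oracles of stretch $1+\varepsilon$ for undirected planar
graphs with arbitrary weights.

We show that for directed planar graphs the answer is negative, however large a constant stretch is allowed.
An oracle that occupies $S$ cells of $w$ bits needs $\Omega(\log n/\log(Sw/n))$ cell probes per query,
already on planar acyclic digraphs whose weights are powers of two with $\Oh(\log n)$-bit exponents.
The bound is unconditional and allows randomization.
By contrast, reachability in planar digraphs has an oracle with linear space and constant query time
[Holm, Rotenberg, Thorup, FOCS 2015].
We also prove that approximate distance labels for planar digraphs with weights between $1$ and $W$ need
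$\Omega(\min\{\log W,\sqrt n\})$ bits, so the factor $\log W$ in the labels of Thorup [JACM 2004] is necessary.
\end{abstract}

\section{Introduction}\label{sec:intro}

When many distance queries are asked about one network, it pays off to process the network in advance.
Ideally, the resulting data structure is no larger than the network and answers every query in constant time.
Trees achieve this ideal, and a long line of work examines how close planar graphs come to it.
In this paper we study the question for directed planar graphs and approximate answers.

Let $G$ be an $n$-vertex graph with edge weights between $1$ and $W$.
A \emph{distance oracle of stretch $\alpha$} for $G$ is a data structure that, given vertices $u$ and $v$,
returns a number between $\dist_G(u,v)$ and $\alpha\cdot\dist_G(u,v)$.
A \emph{distance labeling} is a distributed oracle: every vertex receives a bit string, and the answer is
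computed from the strings of $u$ and $v$ alone.
Throughout this introduction $\varepsilon>0$ is a constant.

For undirected planar graphs, Thorup~\cite{Thorup04} and Klein~\cite{Klein02} constructed oracles of stretch
$1+\varepsilon$ with $\Oh(n\log n)$ words of space and constant query time.
For planar digraphs, Thorup~\cite{Thorup04} obtained space $\Oh(n\log n\log(nW))$ and query time
$\Oh(\log\log(nW))$. His oracle can be split into labels with $\Oh(\log n\log(nW))$ entries each.
The factor $\log(nW)$, absent in the undirected case, appears because every distance scale is treated separately.

Two special cases have since been solved optimally.
Holm, Rotenberg, and Thorup~\cite{HRT15} gave a \emph{reachability} oracle for planar digraphs with linear space
and constant query time.
Le and Wulff-Nilsen~\cite{LW21} achieved the same bounds for stretch $1+\varepsilon$ in \emph{undirected} planar graphs.
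Their bounds do not depend on $W$: a word has $\Omega(\log n)$ bits, and a large weight such as $2^{n-1}$ is
stored in floating point form.
They asked whether edge-weighted planar graphs, directed or undirected, have exact or approximate oracles with
linear space and constant query time~\cite[Question~1]{LW21}.
For approximate distances in planar digraphs they reduced the space to $o(n\log(nW))$, with query time
$\Oh(\log\log(nW))$, and left the question open.

\paragraph{Our results.}
We answer this question in the negative for approximate distances in planar digraphs.
We work in the cell probe model. The memory consists of $S$ cells of $w$ bits, a query adaptively reads at most
$t\geq 1$ cells, and all computation is free. The preprocessing and the queries may share a random string.

\begin{theorem}\label{thm:main}
Let $n\geq4$, $\alpha\geq 1$, and $W\geq(2\alpha n)^2$, and put $\Lambda=\min\{n,\ \log W/\log(2\alpha n)\}$.
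Consider a distance oracle of stretch $\alpha$ for $n$-vertex planar acyclic digraphs whose weights are powers of two
between $1$ and $W$. If it uses $S\geq n$ cells of $w\geq\log n$ bits, and answers every query with $t$ probes
and error probability at most $1/3$, then
\[
  t=\Omega\left(\frac{\log\Lambda}{\log(Sw/n)}\right),
\]
where the hidden constant is absolute.
The same bound with $\Lambda=n$ holds for oracles that report bottleneck values in planar acyclic digraphs
with integer weights between $0$ and $n$.
\end{theorem}

Here the \emph{bottleneck value} of a pair $(u,v)$ is the minimum, over all paths from $u$ to $v$, of the largest
weight on the path.

Take $W=2^n$ and $w=\Theta(\log n)$. Then every weight is described by one word, and the whole graph by $\Oh(n)$ words.
Theorem~\ref{thm:main} says that with space $n\polylog n$ the query time is $\Omega(\log n/\log\log n)$,
and that constant query time requires space $n^{1+\Omega(1)}$. This holds for stretch as large as $2^{n^{0.99}}$.
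Much smaller weights already suffice to exclude constant query time with constant stretch and space $n\polylog n$;
it is enough that $\log W=(\log n)^{\omega(1)}$.
We stress that large weights are essential to the argument. If every weight fits in a word \emph{as an integer},
then $\Lambda\leq w$ and the theorem gives nothing.
To our knowledge, no superconstant lower bound on the query time of approximate distance oracles in planar graphs
was known before.

A simpler use of the same graphs determines how the length of approximate distance labels depends on $W$.

\begin{theorem}\label{thm:side}
Let $\alpha\geq1$, put $L=\log W/\log(6\alpha)$, and assume that $n$ and $L$ exceed a suitable absolute constant.
Every distance labeling scheme of stretch $\alpha$ for $n$-vertex planar acyclic digraphs with integer weights
between $1$ and $W$ uses a label of
\[
  \Omega\Bigl(\min\bigl\{L,\ \sqrt n\,\log(2+L/\sqrt n)\bigr\}\Bigr)
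\]
bits. Every routing scheme of stretch $\alpha$ for these graphs uses a table or an address of
$\Omega(\min\{L,\sqrt n\})$ bits.
\end{theorem}

For every constant $\alpha>1$ and $W\leq 2^{n^{\Oh(1)}}$, it follows that the optimal label length is
$\min\{\log W,\sqrt n\}$ up to factors polylogarithmic in $n$.
For $\log W\geq n^{0.51}$ the optimal length is $\Theta(\sqrt n\log\log W)$.

The main difficulty in Theorem~\ref{thm:main} is that the known hard instances are highly nonplanar.
Replacing their crossings by vertices creates new paths, and it increases the size by a polynomial factor,
which is too much for a bound on $S/n$.
We therefore do not draw a hard graph in the plane, but simulate it.
With weights on widely separated scales, an approximate distance reveals the least scale at which one vertex reaches
another. At each scale, reachability in our grids is decided by a single greedy walk.
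The row of this walk stores a pointer and a small counter, so the walk can execute a program of table lookups.
The walk cannot avoid the tables that are irrelevant to its query. Instead, the program reads each irrelevant bit twice,
with opposite signs.

\paragraph{Related work.}
P\u{a}tra\c{s}cu~\cite{Patrascu11} proved the bound $\Omega(\log n/\log(Sw/n))$ for reachability oracles in
general digraphs, using subgraphs of the butterfly.
Sommer, Verbin, and Yu~\cite{SVY09} proved cell probe lower bounds for approximate distances in sparse undirected graphs.
Our communication argument follows P\u{a}tra\c{s}cu's plan of asking about many disjoint paths of a layered network at once,
which builds on~\cite{MNSW98,PT06}. Our network is not a butterfly, and we give a complete proof for it.
On the algorithmic side, planar digraphs have exact oracles with space $n^{1+o(1)}$ and query time
$\log^{2+o(1)}n$ if a distance fits in a word~\cite{CGLMPWW23}, and
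bottleneck oracles for minor-free digraphs were given by Karczmarz and Zheng~\cite{KZ25}.

Hiding a matrix in the cells of a weighted grid is due to Gavoille, Peleg, P\'erennes, and Raz~\cite{GPPR04},
who showed in this way that \emph{exact} labels for weighted planar graphs need $\Omega(\sqrt n)$ bits;
see also~\cite{AD16}. Theorem~\ref{thm:side} is a variant of their argument that tolerates approximation.
Weights on separated scales were used by Karpov, Pilipczuk, and Zych-Pawlewicz~\cite{KPZ17} to control how shortest cycles
pass through the crossings of a planar drawing. For nonplanar digraphs, they give lower bounds against arbitrary stretch
for reweightings~\cite{BBW24} and for hopsets~\cite{HXX25}.

\medskip

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:side} that of
Theorem~\ref{thm:side}. Logarithms are binary unless a base is shown, and $[k]=\{0,1,\ldots,k-1\}$.

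\section{Query time lower bound for oracles}\label{sec:main}

In this section we encode a layered network, with one bit on every edge, in a planar digraph of nearly the same size.
One distance query will reveal the sum of the bits on a path of the network.
We first describe the construction, and then show that such sums are hard to retrieve.

\paragraph{Skew grids.}
All our digraphs have the following form.

\begin{definition}
A \emph{skew grid} with $M$ steps and height $H$ has the vertices $(c,p)$ with $0\leq c\leq M$ and $0\leq p\leq H$.
We call $c$ the \emph{column} and $p$ the \emph{row}. For $1\leq c\leq M$, \emph{step} $c$ consists of all
\emph{flat} arcs $(c-1,p)\to(c,p)$ and of some of the \emph{rising} arcs $(c-1,p)\to(c,p+1)$.
Every arc has a nonnegative integer \emph{level}, and flat arcs have level $0$.
\end{definition}

A skew grid is acyclic, and its straight-line drawing is planar.
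A \emph{$\theta$-path} is a directed path whose arcs have levels at most $\theta$.
For distinct vertices $u$ and $v$, we write $\bn(u,v)$ for the least $\theta$ such that there is a $\theta$-path
from $u$ to $v$. The \emph{$\theta$-greedy walk} from $u$ goes from $u$ to the last column.
It takes the rising arc whenever this arc exists and has level at most $\theta$, and the flat arc otherwise.

\begin{lemma}\label{lem:greedy}
Let $u=(c,p)$, $c'\geq c$, and $p'\geq p$. There is a $\theta$-path from $u$ to $(c',p')$ if and only if
the $\theta$-greedy walk from $u$ visits column $c'$ in row at least $p'$.
In particular, the row of this walk in any fixed column is a nondecreasing function of $\theta$.
\end{lemma}
\begin{proof}
A $\theta$-path from $u$ never gets above the greedy walk. Indeed, if it is strictly below the walk, then it gains at most
one row in the next step. If it is at the same vertex and rises, then the walk rises too.
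For the converse, follow the greedy walk until it reaches row $p'$, and continue along flat arcs.
The last statement holds because a $\theta$-path is also a $(\theta+1)$-path.
\end{proof}

\paragraph{Programs.}
It is convenient to describe greedy walks by a simple machine.
Its state is a pair of integers $(y,z)$, called the \emph{pointer} and the \emph{counter}.
An \emph{instruction} consists of a level $\lambda\geq 0$ and a \emph{table} $\delta\colon\Z\to\{-1,0,1\}$.
Under a \emph{threshold} $\tau$, the instruction is skipped if $\lambda>\tau$. Otherwise it is executed, and changes the state by
\[
  (y,z)\longmapsto(y+1,\ z+\delta(y)).
\]
A \emph{program} is a sequence of instructions.
A \emph{run} is specified by a starting position $j$, an initial pointer $y$, and a threshold $\tau$.
It begins in state $(y,0)$ and processes, in order, all instructions except the first $j$.
Its \emph{output} is the final value of the counter. Observe that the movement of the pointer does not depend on the tables.

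\begin{lemma}\label{lem:compile}
Consider a program with $m$ instructions and levels in $[T]$, and let $Y$ and $Z$ be positive integers.
Put $K=2Z+1$, $R=2Z+2$, and $M=(R+1)m+KT$.
There is a skew grid with $M$ steps, height $RY+M$, and levels in $[KT]$ that has the following property.
For every run with threshold $\tau\in[T]$ and initial pointer in $[Y]$ whose counter stays in $[-Z,Z]$,
the output $z$ of the run satisfies
\[
  \bn(u,v)=K\tau+Z-z .
\]
Here $u$ and $v$ are distinct vertices that depend on the specification of the run and on the levels of the
instructions, but not on the tables.
\end{lemma}
\begin{proof}
We represent a state $(y,z)$ with $|z|\leq Z$ by the row $Ry+Z+z$.
Every instruction $(\lambda,\delta)$, in order, is replaced by $R+1$ steps whose rising arcs have level $K\lambda$;
see Figure~\ref{fig:instruction}.
\begin{itemize}
\item In the first step, the rising arc from row $p$ exists if and only if $\delta(\lfloor p/R\rfloor)\geq0$.
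\item In the second step, it exists if and only if $\delta(\lfloor p/R\rfloor)=1$.
\item In the other $R-1$ steps, all rising arcs exist.
\end{itemize}
After the last instruction we append $KT$ \emph{readout} steps. They contain all rising arcs, and their levels are
$0,1,\ldots,KT-1$, one level per step.
No rising arc leaves the top row, but this does not matter: our walks start below row $RY$, so they never reach the top row.

Consider a run as in the statement, with starting position $j$ and initial pointer $y_0$. Let $(y^*,z)$ be its final state, and put
\[
  u=\bigl((R+1)j,\ Ry_0+Z\bigr),\qquad v=\bigl(M,\ Ry^*+2Z+K\tau+1\bigr).
\]
These vertices do not depend on the tables.

Let $\theta=K\tau+s$ for some $s\in[K]$. We claim that the $\theta$-greedy walk from $u$ simulates the run.
The rising arcs of an instruction $(\lambda,\delta)$ have level at most $\theta$ exactly when $\lambda\leq\tau$.
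Thus the walk keeps its row through a skipped instruction.
Suppose that it enters an executed instruction in row $Ry+Z+z'$, where $|z'|\leq Z$.
Before each of the first two steps its row lies between $Ry$ and $Ry+2Z+1=Ry+R-1$, so it rises $\delta(y)+1$ times in these steps.
It then rises $R-1$ more times and arrives in row $R(y+1)+Z+z'+\delta(y)$. This proves the claim.

The readout steps add $\theta+1$ rows, so the walk ends in row $Ry^*+Z+z+\theta+1$.
For $s=Z-z$, which belongs to $[K]$, this is exactly the row of $v$.
For any smaller value of $\theta$, the greedy walk enters the readout steps in a row that is no higher, by Lemma~\ref{lem:greedy},
and it gains strictly fewer rows there. Hence it ends below $v$.
Lemma~\ref{lem:greedy} now gives $\bn(u,v)=K\tau+Z-z$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.3cm,y=0.5cm]
\foreach \p in {0,...,8}{
  \draw[gray] (0,\p) -- (5,\p);
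  \node[left=3pt] at (0,\p) {\scriptsize $\p$};
}
\foreach \c in {0,1}{\foreach \p in {0,...,3}{\draw (\c,\p) -- (\c+1,\p+1);}}
\foreach \c in {2,3,4}{\foreach \p in {0,...,7}{\draw (\c,\p) -- (\c+1,\p+1);}}
\draw[line width=2pt] (0,1) -- (5,6);
\draw[line width=2pt] (0,5) -- (2,5) -- (5,8);
\foreach \c in {0,...,5}{\foreach \p in {0,...,8}{\fill (\c,\p) circle (1.4pt);}}
\node at (-1.2,1.5) {\small $\delta(0)=1$};
\node at (-1.2,5.5) {\small $\delta(1)=-1$};
\end{tikzpicture}
\caption{The steps of one instruction for $Z=1$ and $R=4$. All arcs point to the right.
The bold walks realize the transitions $(0,0)\mapsto(1,1)$ and $(1,0)\mapsto(2,-1)$.}
\label{fig:instruction}
\end{figure}

\paragraph{The network.}
Fix integers $d\geq1$, $B\geq\max\{d,340\}$, and $Y\geq B^d$, and put $N=B^dY$.
Thresholds will range over $[B^d]$. For a threshold $\tau$ and $0\leq i\leq d$, let
$\tau_i=\lfloor\tau/B^{d-i}\rfloor\in[B^i]$ be the number formed by its $i$ leading digits in base $B$.
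Let $\mathcal T$ be the complete $B$-ary tree of height $d$. Its leaves have height $0$, and the children of every internal node
are numbered $0,\ldots,B-1$.

The following quantities will count executed instructions. Put $D_0(0)=0$, and for $1\leq i\leq d$ and $\sigma\in[B^i]$ put
\[
  F_i(\sigma)=D_{i-1}(\lfloor\sigma/B\rfloor)+2(\sigma+1),\qquad D_i(\sigma)=B\cdot F_i(\sigma).
\]
If a node $a$ of height $i-1$ is child number $j$ of its parent, and $\sigma\in[B^i]$, then we put
\[
  \operatorname{shift}(a,\sigma)=\sigma+1+(B-1-j)\,F_i(\sigma).
\]

\begin{definition}\label{def:network}
The network $\Gamma$ has layers $V_0,\ldots,V_d$. The layer $V_i$ consists of all triples $(a,\sigma,y)$, where $a$ is a node
of $\mathcal T$ of height $i$, $\sigma\in[B^i]$, and $y\in\Z/Y\Z$.
For $1\leq i\leq d$, every node $a$ of height $i-1$, every $\sigma\in[B^i]$, and every $y\in\Z/Y\Z$,
there is an edge $\langle a,\sigma,y\rangle$ from
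\[
  (a,\lfloor\sigma/B\rfloor,y)\in V_{i-1}\qquad\text{to}\qquad
  \bigl(\operatorname{parent}(a),\ \sigma,\ y+\operatorname{shift}(a,\sigma)\bigr)\in V_i .
\]
A \emph{full path} is a directed path of $\Gamma$ from $V_0$ to $V_d$.
\end{definition}

Every layer has $B^{d-i}\cdot B^i\cdot Y=N$ vertices.
A vertex of $V_{i-1}$ has $B$ outgoing edges, and their heads have different second coordinates.
A vertex $(b,\sigma,y)$ of $V_i$ has exactly one incoming edge for each child of $b$.
Hence consecutive layers are joined by a simple $B$-regular bipartite graph.

\paragraph{The program of the network.}
Let $X\colon E(\Gamma)\to\{0,1\}$ assign a bit to every edge. We build a program that adds up these bits along full paths.

Its basic component is a table lookup indexed by the pointer and by a prefix of the threshold.
Let $1\leq i\leq d$ and $f\colon[B^i]\times\Z\to\{0,1\}$, and put $f(-1,y)=0$ for all $y$.
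The \emph{block of order $i$ that adds $f$} consists of $B^i$ instructions, indexed by $\sigma=0,\ldots,B^i-1$.
Instruction $\sigma$ has level $\sigma B^{d-i}$ and table
\[
  \delta_\sigma(y)=f(\sigma,y-\sigma)-f(\sigma-1,y-\sigma).
\]
Suppose that this block is entered in state $(y,z)$ under threshold $\tau$.
Exactly the instructions $0,\ldots,\tau_i$ are executed, and instruction $\sigma$ finds the pointer at $y+\sigma$.
The increments telescope, so the counter equals $z+f(\sigma,y)$ after instruction $\sigma$. The block is therefore left in state
\begin{equation}\label{eq:block}
  \bigl(y+\tau_i+1,\ z+f(\tau_i,y)\bigr).
\end{equation}
Negating all tables gives the block that \emph{subtracts} $f$.

Every node $a$ of $\mathcal T$ of height $i-1<d$ receives two blocks of order $i$:
\begin{itemize}
\item the \emph{closing block} $C_a$ adds the function $(\sigma,y)\mapsto X\langle a,\sigma,y\rangle$;
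\item the \emph{opening block} $O_a$ subtracts the function
$(\sigma,y)\mapsto X\bigl\langle a,\ \sigma,\ y+\sigma+1+D_{i-1}(\lfloor\sigma/B\rfloor)\bigr\rangle$.
\end{itemize}
The last coordinate of an edge is always read modulo $Y$.
For a leaf $a$, let $P_a$ be the empty program. For an internal node $b$ with children $b_0,\ldots,b_{B-1}$, let
\[
  P_b=\bigl(O_{b_0}P_{b_0}C_{b_0}\bigr)\bigl(O_{b_1}P_{b_1}C_{b_1}\bigr)\cdots\bigl(O_{b_{B-1}}P_{b_{B-1}}C_{b_{B-1}}\bigr).
\]
We call $O_aP_aC_a$ the \emph{segment} of $a$. Our program $P$ is the program of the root.
Its levels lie in $[B^d]$ and do not depend on $X$.
The length $m_i$ of the program of a node of height $i$ satisfies $m_0=0$ and $m_i=B(m_{i-1}+2B^i)$,
so $P$ has $m_d=2dB^{d+1}$ instructions.

The opening and closing blocks are nested like parentheses, and a matched pair has no net effect on the counter.

\begin{claim}\label{clm:cancel}
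Let $1\leq i\leq d$ and let $a$ have height $i-1$. Suppose that the whole segment of $a$ is processed under a threshold $\tau$,
starting in any state. Then exactly $F_i(\tau_i)$ instructions are executed. The counter ends at its initial value,
and it never differs from this value by more than $i$.
\end{claim}
\begin{proof}
We use induction on $i$. The program $P_a$ executes $D_{i-1}(\tau_{i-1})$ instructions, restores the counter,
and changes it by at most $i-1$ in the meantime. This is trivial for $i=1$. For $i>1$ it follows from the induction hypothesis,
since $P_a$ consists of $B$ segments.
Each of the two blocks executes $\tau_i+1$ instructions. As $\tau_{i-1}=\lfloor\tau_i/B\rfloor$, the total is $F_i(\tau_i)$.

Let $(y,z)$ be the initial state. The block $C_a$ is entered with the pointer at $y'=y+\tau_i+1+D_{i-1}(\tau_{i-1})$.
By~\eqref{eq:block}, the block $O_a$ subtracts $X\langle a,\tau_i,y'\rangle$, and $C_a$ adds the same bit.
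The counter differs from $z$ by at most $1$ inside these two blocks, and by at most $1+(i-1)$ inside $P_a$.
\end{proof}

A run that starts at a leaf sees the closing blocks of this leaf and of its ancestors without the matching opening blocks.
These blocks read the bits of one full path.

\begin{claim}\label{clm:run}
For every full path $q$ there is a run of $P$ with output $\sum_{e\in q}X(e)$ whose counter stays in $[-2d,2d]$.
Its threshold lies in $[B^d]$, its initial pointer lies in $[Y]$, and its specification does not depend on $X$.
\end{claim}
\begin{proof}
Let $(a_i,\sigma_i,y_i)$ be the vertex of $q$ in $V_i$, and put $\tau=\sigma_d$.
By Definition~\ref{def:network}, the node $a_i$ is the parent of $a_{i-1}$, we have $\sigma_i=\tau_i$,
and the $i$-th edge of $q$ is $e_i=\langle a_{i-1},\tau_i,y_{i-1}\rangle$.
Start the run between $O_{a_0}$ and $C_{a_0}$, with threshold $\tau$, and with the representative of $y_0$ in $[Y]$ as its pointer.
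The run then has $d$ phases. Phase $i$ processes the block $C_{a_{i-1}}$, followed by the whole segments of the later
siblings of $a_{i-1}$.

We show by induction that after $i$ phases the pointer is congruent to $y_i$ modulo $Y$ and the counter equals
$X(e_1)+\cdots+X(e_i)$. This holds for $i=0$.
In phase $i$, the closing block adds $X\langle a_{i-1},\tau_i,y_{i-1}\rangle=X(e_i)$ and moves the pointer by $\tau_i+1$.
By Claim~\ref{clm:cancel}, each later sibling restores the counter and moves the pointer by $F_i(\tau_i)$.
In total the pointer moves by $\operatorname{shift}(a_{i-1},\tau_i)$, which is congruent to $y_i-y_{i-1}$.
This completes the induction.
Finally, the counter lies in $[0,i]$ inside the closing block of phase $i$, and the later siblings change it temporarily
by at most $i$.
\end{proof}

We can now summarize the construction.

\begin{lemma}\label{lem:embed}
For every $X\colon E(\Gamma)\to\{0,1\}$ there is a skew grid $G_X$ with at most $B^7N$ vertices and with levels below $B^{d+2}$
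such that the following holds. For every full path $q$ there are distinct vertices $u_q,v_q$ and an integer $\theta_q$,
all independent of $X$, with
\[
  \bn_{G_X}(u_q,v_q)=\theta_q-\sum_{e\in q}X(e).
\]
The vertex set of $G_X$ does not depend on $X$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:compile} to $P$ with $T=B^d$ and $Z=2d$, and use the runs of Claim~\ref{clm:run}.
It remains to check the size. The levels are below $(4d+1)B^d\leq B^{d+2}$. The number of columns is
\[
  M+1=(4d+3)\cdot2dB^{d+1}+(4d+1)B^d+1\leq17d^2B^{d+1}.
\]
Since $Y\geq B^d$, the number of rows is $(4d+2)Y+M+1\leq20d^2BY$.
The product is at most $340d^4B^2N\leq B^7N$.
\end{proof}

\paragraph{Hardness of path parities.}
It remains to prove that sums along full paths are hard to retrieve, even modulo $2$.
We only use that $\Gamma$ has layers of size $N$ joined by simple $B$-regular bipartite graphs.
We need the theorem of Egorychev and Falikman.

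\begin{theorem}[\cite{Egorychev81,Falikman81}]\label{thm:vdw}
The permanent of a doubly stochastic $N\times N$ matrix is at least $N!/N^N$.
\end{theorem}

Since $N!\geq(N/\mathrm e)^N$, a simple $B$-regular bipartite graph with $N$ vertices on each side has at least
$(B/\mathrm e)^N$ perfect matchings.

\begin{lemma}\label{lem:parity}
Suppose that a data structure stores any $X\colon E(\Gamma)\to\{0,1\}$ in $S\geq N$ cells of $w$ bits.
Suppose also that, given a full path $q$, it returns $\sum_{e\in q}X(e)\bmod 2$ with $t\geq1$ probes and
error probability at most $1/8$. Then
\[
  t\log\frac{\mathrm eS}{N}\ \geq\ d\log\frac{\sqrt B}{40tw}.
\]
\end{lemma}
\begin{proof}
Let $X$ be uniformly random. Independently, choose a uniformly random perfect matching between every two consecutive layers,
and let $\Mat$ be the union of these $d$ matchings. Then $\Mat$ consists of $N$ disjoint full paths.
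Writing $\Ent$ for entropy and $\Inf$ for mutual information, we get from Theorem~\ref{thm:vdw} that
\begin{equation}\label{eq:entropy}
  \Ent(\Mat)\geq dN\log(B/\mathrm e).
\end{equation}
Fix the random string of the data structure so that, in expectation over $X$ and $\Mat$, at most $N/8$ paths of $\Mat$
receive a wrong answer.

Alice knows $\Mat$, and Bob knows $X$ and hence the memory. They simulate the $N$ queries in parallel in $t$ rounds.
In each round, Alice names a set of exactly $N$ cells that contains all cells requested by her queries in this round,
padded according to a fixed rule. Bob replies with the contents of these cells. Let $\Pi$ be the transcript.
For fixed $X$ it takes at most $\binom SN^t$ values, and for fixed $\Mat$ it takes at most $2^{Ntw}$ values.
As $X$ and $\Mat$ are independent, we have
\begin{equation}\label{eq:info}
  \Inf(\Mat;\Pi)\leq\Ent(\Pi\mid X)\leq tN\log\frac{\mathrm eS}{N},
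  \qquad
  \Inf(X;\Pi)\leq\Ent(\Pi\mid\Mat)\leq Ntw .
\end{equation}
The input pairs that produce a given transcript form a Cartesian product, so $X$ and $\Mat$ remain independent
conditioned on $\Pi$.

Given a value $\pi$ of the transcript, call a full path \emph{biased} if, conditioned on $\Pi=\pi$, its parity takes one of its
two values with probability at least $3/4$. Let $U_\pi$ be the set of edges that lie on biased paths.
We show that $U_\Pi$ contains many edges of $\Mat$, and that it is small.

The answers of Alice are determined by $\Mat$ and $\Pi$. Conditioned on these two variables, $X$ has the same distribution as
conditioned on $\Pi$ alone. Hence a path of $\Mat$ that is not biased receives a wrong answer with conditional probability more
than $1/4$. The expected number of such paths is thus at most $N/2$, and
\begin{equation}\label{eq:outside}
  \Ex\,|\Mat\setminus U_\Pi|\leq dN/2 .
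\end{equation}

To bound the size of $U_\pi$ we use the entropy argument behind Chang's inequality; see~\cite{IMR14}.
View paths as their incidence vectors in $\mathbb F_2^{E(\Gamma)}$, and choose a maximal linearly independent family of biased paths.
Let $\rho_\pi$ be its size. Every biased path is a sum of members of this family, so every edge of $U_\pi$ lies on one of the members.
This gives $|U_\pi|\leq d\rho_\pi$.
Extend the family to a basis of $\mathbb F_2^{E(\Gamma)}$. The inner products of $X$ with the basis vectors determine $X$.
Conditioned on $\Pi=\pi$, the parity of a biased path has entropy at most $\frac14\log4+\frac34\log\frac43<\frac56$.
By subadditivity, $\Ent(X\mid\Pi=\pi)\leq|E(\Gamma)|-\rho_\pi/6$.
Averaging over $\pi$ and using~\eqref{eq:info}, we obtain
\begin{equation}\label{eq:small}
  \Ex\,|U_\Pi|\leq6d\cdot\Inf(X;\Pi)\leq6dNtw .
\end{equation}

Now consider one of the $dN$ vertices $v\notin V_d$. Let $e_v$ be the edge of $\Mat$ that leaves $v$, and let $k_v$ be the number of
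edges of $U_\Pi$ that leave $v$. Revealing first whether $e_v\in U_\Pi$, we see that
\[
  \Ent(e_v\mid\Pi)\leq1+\Pr[e_v\notin U_\Pi]\cdot\log B+\Ex\log(1+k_v).
\]
Sum this inequality over $v$. We bound the middle terms by~\eqref{eq:outside}, and the last terms by~\eqref{eq:small}
and the concavity of the logarithm. This yields
\[
  \Ent(\Mat\mid\Pi)\leq dN\Bigl(1+\tfrac12\log B+\log(1+6tw)\Bigr)\leq dN\log\bigl(14tw\sqrt B\bigr).
\]
Together with~\eqref{eq:entropy}, we get $\Inf(\Mat;\Pi)\geq dN\log\bigl(\sqrt B/(14\mathrm e\,tw)\bigr)$.
Since $14\mathrm e<40$, the lemma follows from the first bound in~\eqref{eq:info}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By taking the median of a constant number of independent copies of the oracle, we may assume that the error probability is at
most $1/8$. This multiplies $S$ and $t$ by a constant.
Put $\kappa=Sw/n$, so that $\kappa\geq w\geq\log n$, and let $B=\lceil\kappa\rceil^8$.
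We may assume that
\[
  \log n\geq40,\qquad t\leq\log n,\qquad B^9\leq\Lambda .
\]
Indeed, if the first or the third condition fails, then $\log\Lambda/\log\kappa=\Oh(1)$ and $t\geq1$ suffices.
If the second one fails, then $t>\log n\geq\log\Lambda$.

Let $d\geq1$ be the largest integer with $B^{2d+7}\leq\Lambda$. Then $d=\Omega(\log\Lambda/\log\kappa)$, and $d\leq\log n\leq B$.
Put $Y=\lfloor n/B^{d+7}\rfloor$. Since $\Lambda\leq n$, we have $Y\geq B^d$, so $d$, $B$, and $Y$ are valid parameters for $\Gamma$.
The size $N=B^dY$ of a layer satisfies $n/(2B^7)\leq N\leq n/B^7\leq S$.

Given $X$, take the skew grid $G_X$ of Lemma~\ref{lem:embed} and add isolated vertices so that it has exactly $n$ vertices.
Let $\beta$ be the smallest power of two greater than $\alpha n$, and give every arc of level $\lambda$ the weight $\beta^\lambda$.
As $\beta\leq2\alpha n$ and $\lambda<B^{d+2}\leq\Lambda$, all weights are powers of two between $1$ and $W$.
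If $\bn(u,v)=\theta$, then every path from $u$ to $v$ has an arc of weight at least $\beta^\theta$,
and some such path has fewer than $n$ arcs, each of weight at most $\beta^\theta$. Hence
\[
  \beta^\theta\leq\dist(u,v)\leq\alpha\cdot\dist(u,v)\leq\alpha n\beta^\theta<\beta^{\theta+1}.
\]
So a correct answer to the query $(u_q,v_q)$ determines $\bn(u_q,v_q)$, and with it the sum $\sum_{e\in q}X(e)$.
For a bottleneck oracle we use the levels themselves as weights, and the same conclusion is immediate.

In both cases we have obtained a data structure as in Lemma~\ref{lem:parity}.
Since $tw\leq\kappa^2$ and $\kappa\geq40$, we have $\sqrt B/(40tw)\geq\kappa$.
Moreover, $\mathrm eS/N\leq2\mathrm eB^7\kappa=\kappa^{\Oh(1)}$.
The lemma gives $t\cdot\Oh(\log\kappa)\geq d\log\kappa$, that is, $t=\Omega(d)=\Omega(\log\Lambda/\log\kappa)$.
\end{proof}

\section{Lower bounds for labels and routing tables}\label{sec:side}

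In this section we show that the approximate distances between the first and the last column of a skew grid can encode an
arbitrary matrix. We consider deterministic schemes.
A \emph{routing scheme} of stretch $\alpha$ gives every vertex a table and an address, and numbers its outgoing arcs with
consecutive integers starting from $1$. If $v$ is reachable from $u$, then a packet sent from $u$ to $v$ must follow a directed walk of
length at most $\alpha\cdot\dist(u,v)$. We only use that the number of the first arc of this walk is determined by the table of $u$
and the address of $v$.

Let $\beta$ be the power of two with $3\alpha\leq\beta<6\alpha$, and put
\[
  m=\bigl\lfloor\min\{\sqrt n/3,\ L/4\}\bigr\rfloor,\qquad r=\lfloor L/(2m)\rfloor\geq2 .
\]
Let $x=(x_{p,c})$ be a matrix with entries in $[r]$, indexed by $p\in[m]$ and $c\in\{1,\ldots,m\}$.
We define a skew grid $H_x$ with $m$ steps and height $2m-1$. For every pair $(p,c)$, it has the rising arc
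$(c-1,p+c-1)\to(c,p+c)$ of level
\[
  \lambda_{p,c}=m+r(c-1)+x_{p,c},
\]
and it has no other rising arcs. An arc of level $\lambda$ has weight $\beta^\lambda$.
The graph has at most $4m^2\leq n/2$ vertices. All levels are below $2rm\leq L$, so all weights are at most $W$.
We call the $m$ vertices $s_p=(0,p)$ with $p\in[m]$ \emph{sources}, and the $2m-1$ vertices $t_j=(m,j)$ with
$1\leq j\leq2m-1$ \emph{sinks}.

\begin{lemma}\label{lem:matrix}
For all $p$ and $c$, we have $\beta^{\lambda_{p,c}}\leq\dist_{H_x}(s_p,t_{p+c})<3\beta^{\lambda_{p,c}}$.
\end{lemma}
\begin{proof}
A path from $s_p$ to $t_{p+c}$ rises in exactly $c$ steps.
If these are the steps $1,\ldots,c$, then it uses the arc of level $\lambda_{p,c}$.
Otherwise it rises in a later step, along an arc of level at least $m+rc>\lambda_{p,c}$. This proves the lower bound.

For the upper bound, take the path that rises in the steps $1,\ldots,c$.
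The levels of its rising arcs strictly increase up to $\lambda_{p,c}$, so these arcs have total weight less than $2\beta^{\lambda_{p,c}}$.
Its flat arcs have total weight at most $m\leq\beta^m\leq\beta^{\lambda_{p,c}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:side}]
We pad all graphs with isolated vertices so that they have $n$ vertices.
Suppose first that all labels have at most $\ell$ bits.
By Lemma~\ref{lem:matrix} and $\beta\geq3\alpha$, the estimate computed for $(s_p,t_{p+c})$ lies in
$[\beta^{\lambda_{p,c}},\beta^{\lambda_{p,c}+1})$, and thus determines $x_{p,c}$.
Hence the labels of the sources and sinks determine $x$.
There are fewer than $3m$ such labels, each with fewer than $2^{\ell+1}$ possible values, while there are $r^{m^2}$ matrices.
It follows that
\[
  \ell\geq\tfrac13m\log r-1 .
\]
If $L/4\leq\sqrt n/3$, then this is $\Omega(L)$. Otherwise $m=\Theta(\sqrt n)$, and it is $\Omega(\sqrt n\log(2+L/\sqrt n))$.

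For routing, let $x$ have entries in $\{0,1\}$, and let $\bar x$ be its complement.
Take $H_x$ and $H_{\bar x}$, and identify their corresponding vertices in column $0$ and in column $m$.
The resulting graph has at most $n$ vertices and is acyclic. It is planar, because the two rectangular drawings can be glued along
their boundaries to form a sphere.
No arc enters column $0$ or leaves column $m$, so every walk stays within one of the two grids.
By Lemma~\ref{lem:matrix}, the distance from $s_p$ to $t_{p+c}$ in the grid whose entry at $(p,c)$ is $1$ is more than $\alpha$ times
the distance in the other grid. Therefore the packet from $s_p$ to $t_{p+c}$ enters $H_x$ if and only if $x_{p,c}=0$.

Every source has four outgoing arcs, and three bits suffice to say which two of them belong to $H_x$.
These bits, the tables of the sources, and the addresses of the sinks determine $x$.
If tables and addresses have at most $\ell$ bits, then $3m(\ell+1)+3m\geq m^2$, so $\ell=\Omega(m)=\Omega(\min\{L,\sqrt n\})$.
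\end{proof}

Finally, we recall the two upper bounds behind the tightness statements that follow Theorem~\ref{thm:side}.
Let $\alpha>1$ be a constant.
An entry of Thorup's label~\cite{Thorup04} fits in $\Oh(\log n)$ bits once the distances stored for each scale are rounded relative to
that scale. This gives labels of $\Oh(\log^2n\log(nW))$ bits.
The second scheme is the separator scheme of~\cite{GPPR04} with rounded distances.
Split the graph recursively by planar separators. Every vertex stores its position in the recursion, and its distances to and from
the $\Oh(\sqrt n)$ vertices of the separators of all pieces that contain it, rounded up to powers of $\alpha$.
This gives stretch $\alpha$ with labels of $\Oh(\sqrt n\log\log(nW))$ bits.
For $\log W\geq n^{0.51}$ we have $\log(2+L/\sqrt n)=\Theta(\log\log(nW))$, so in this range the second scheme is optimal
up to a constant factor.

\end{document}
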